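\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bep}{\boldsymbol{\varepsilon}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Dispersion of sequences]{The dispersion of infinite sequences in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dispersion, covering radius, low-dispersion sequences, coverings by cubes}

\begin{abstract}
Niederreiter's dispersion constant $D_s$ is the infimum of $\limsup N^{1/s}d_N$ over all sequences in $[0,1]^s$, where $d_N$ is the covering radius of the first $N$ terms in the maximum norm. It is known to lie between $1/2$ and $1/\log 4$. We show that $2(s+1)/(s+2)\le (2D_s)^s\le e$. Hence $D_s$ tends to $1/2$, and $D_s-1/2$ has exact order $1/s$. We improve the known upper and lower bounds in every dimension $s\ge 2$. The upper bound extends to all norms.
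\end{abstract}

\maketitle

\section{Introduction}

This paper is about how well all the initial segments of a single sequence can cover the unit cube $I^s=[0,1]^s$. For a sequence $\bx_1,\bx_2,\dots$ in $I^s$, the {\it dispersion} of the first $N$ terms is
\begin{equation}\label{disp}
d_N=\max_{\by\in I^s}\ \min_{1\le n\le N}|\by-\bx_n|_\infty ,
\end{equation}
where $|\cdot|_\infty$ is the maximum norm. We study the constants
\begin{equation}\label{const}
D_s=\inf\ \limsup_{N\to\infty}N^{1/s}d_N\quad\text{and}\quad \Theta_s=(2D_s)^s,
\end{equation}
in which the infimum is taken over all sequences in $I^s$.

A comparison of volumes gives $1\le N(2d_N)^s$, and equality holds for the centers of a partition of $I^s$ into $k^s$ equal cubes. So $\Theta_s$ is the factor by which the number of points must grow if the required accuracy is not known in advance. Niederreiter \cite{N84}, \cite{N85} proved that $D_1=1/\log 4$, and that
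\begin{equation}\label{old}
\frac12\le D_s\le\frac1{\log 4}=0.721\ldots,
\quad\text{that is,}\quad 1\le\Theta_s\le(1.442\ldots)^s .
\end{equation}
The value of $D_s$ for $s\ge2$ is left as an open problem in \cite[Chapter 6]{N92}. The only refinement of \eqref{old} known to us is the lower bound
\begin{equation}\label{oldlower}
\frac{s-1}{s\bigl(2^{(s-1)/s}-1\bigr)}\le\Theta_s\qquad(s\ge2);
\end{equation}
see \cite{SP} for a survey of this subject. The left side of \eqref{oldlower} is less than $1.21$ and tends to $1$. These results allow $\Theta_s$ to tend to $1$, and they also allow it to grow exponentially. We will see that it does neither.

Our first result bounds the excess in the volume comparison from below, in terms of the earlier values of the dispersion. We write $t_+=\max\{t,0\}$.

\begin{theorem}\label{thmfinite}
Let $\bx_1,\dots,\bx_N$ be points of $I^s$, and let $r\ge d_N$. Put $R_n=\max\{r,d_n\}$. Then
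\begin{equation}\label{finite}
\sum_{n=1}^{N-1}(4r-2R_n)_+^s\le N(2r)^s-1 .
\end{equation}
\end{theorem}

For example, if $1\le M<N$, $d_M\le R$, and $d_N\le r\le R\le 2r$, then
\begin{equation}\label{twostage}
(N-M)(4r-2R)^s\le N(2r)^s-1 .
\end{equation}
This is asymptotically sharp. Take the centers of the partition into $s^s$ cubes, followed by the centers of the partition into $(s+1)^s$ cubes, with $2R=1/s$ and $2r=1/(s+1)$. The two sides of \eqref{twostage} are then $(1-1/s)^s$ and $(1+1/s)^{-s}$, and both tend to $1/e$.

Letting $N\to\infty$ in \eqref{finite} gives the following.

\begin{corollary}\label{corlower}
For every positive integer $s$ we have
\begin{equation}\label{lower}
\frac{2(s+1)}{s+2}\le\biggl(\int_0^1\frac{\mathrm{d}t}{1+t^{1/s}}\biggr)^{-1}\le\Theta_s .
\end{equation}
\end{corollary}

When $s=1$ the integral equals $\log 2$. In that case \eqref{lower} is the sharp bound of Niederreiter, whose analogue on the circle goes back to de Bruijn and Erd\H{o}s \cite{dBE}. The one-dimensional argument uses the fact that a new point splits only one gap. In its place we use a volume inequality, which says that a cube that is already covered stays mostly covered when all the cubes shrink a little.

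In the other direction, we have a bound that does not depend on the dimension.

\begin{theorem}\label{thmupper}
For every positive integer $s$ we have $\Theta_s\le e$.
\end{theorem}

The two bounds together solve Niederreiter's problem asymptotically.

\begin{corollary}\label{corlimit}
The constants $D_s$ tend to $1/2$ as $s\to\infty$. More precisely,
\begin{equation}\label{limit}
\frac{\log 2}{2s}+O\bigl(s^{-2}\bigr)\le D_s-\frac12\le\frac1{2s}+O\bigl(s^{-2}\bigr).
\end{equation}
\end{corollary}

Theorem \ref{thmupper} improves \eqref{old} as soon as $s\ge3$. In dimensions two and three we get better bounds from the ring $\Z[\sqrt2]$.

\begin{theorem}\label{thmplane}
We have
\begin{equation}\label{plane}
\Theta_2\le\frac{1+\sqrt2}{2\log 2}\quad\text{and}\quad
\Theta_3\le\frac{1+\sqrt2}{2(\log 2)^2}.
\end{equation}
\end{theorem}

Thus $D_s<1/\log4$ for every $s\ge2$. The middle term of \eqref{lower} increases with $s$ and exceeds $1.62$ at $s=2$, so \eqref{oldlower} is also improved for every $s\ge2$. Numerically,
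\begin{align*}
0.638&<D_2<0.660, & 0.599&<D_3<0.680,\\
0.577&<D_4<0.643, & 0.533&<D_{10}<0.553 .
\end{align*}
We do not determine $D_s$ exactly for any fixed $s\ge2$. All limit points of $\Theta_s$ lie in $[2,e]$, but we do not decide whether $\Theta_s$ converges.

\section{Chains of coverings}

The upper bounds come from a construction that works for any norm on $\R^s$. Let $K$ be the closed unit ball of the norm, and let $D(K)$ be the constant obtained by using this norm in \eqref{disp} and in the definition of $D_s$. By a {\it box} we mean a product of $s$ compact intervals of positive length. The cardinality of a finite set $Y$ is written $|Y|$.

Let $b>1$ and $A>0$. We call an increasing sequence $X_0\subseteq X_1\subseteq\cdots$ of subsets of $\R^s$ a {\it chain of type} $(b,A)$ if
\begin{equation}\label{chain1}
X_k+b^{-k/s}K=\R^s\quad\text{for every $k\ge0$,}
\end{equation}
and
\begin{equation}\label{chain2}
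\limsup_{k\to\infty}b^{-k}|X_k\cap B|\le A\Vol(B)\quad\text{for every box $B$.}
\end{equation}
Suppose that we list the points of a chain level by level. The dispersion need not improve until a level is complete, and so we lose a factor $b$. The loss is smaller if different parts of the cube pass from one level to the next at different times.

\begin{theorem}\label{thmchain}
If there is a chain of type $(b,A)$, then
\begin{equation}\label{chain3}
D(K)^s\le A\,\frac{b-1}{\log b}.
\end{equation}
\end{theorem}

A subset of $\R^s$ is {\it periodic} if it is a finite union of cosets of a lattice of rank $s$. Let $\Delta(K)$ be the infimum of the number of points per unit volume, taken over periodic sets $X$ with $X+K=\R^s$. Then $\Delta(K)\Vol(K)$ is the translative covering density of $K$.

\begin{theorem}\label{thmnorm}
For every norm on $\R^s$ we have
\begin{equation}\label{norm}
\Delta(K)\le D(K)^s\le e\,\Delta(K).
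\end{equation}
\end{theorem}

By a theorem of Rogers \cite{Rogers}, $1\le\Delta(K)\Vol(K)\ll s\log s$ for $s\ge2$, with an absolute implied constant. Hence
\begin{equation*}
D(K)=\Bigl(1+O\Bigl(\frac{\log s}{s}\Bigr)\Bigr)\Vol(K)^{-1/s}
\end{equation*}
uniformly over all norms. For the Euclidean norm this gives $D(K)\sim\sqrt{s/(2\pi e)}$.

The number $e$ arises here as it does in the randomized doubling strategy for online bidding, where a geometric progression is given a random logarithmic shift. Chrobak, Kenyon, Noga and Young \cite{CKNY} used that strategy for incremental medians. We borrow the idea, and replace the random shift by one that varies across the cube. Logarithmically distributed scales also occur in the extremal sequence of \cite{dBE}.

\section{Shrinking a covering by cubes}

Write
\begin{equation*}
Q(\bp,r)=\{\by\in\R^s:|\by-\bp|_\infty\le r\}.
\end{equation*}
An inequality of Kneser \cite{Kneser} limits the total volume lost by a union of equal balls when their radius decreases. For cubes we need a bound for the loss inside each small box.

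\begin{lemma}\label{lemshrink}
Let $0<r\le R$ and $h=R-r$. Let $B$ be a box whose side lengths $\ell_1,\dots,\ell_s$ are at most $2r$. If $B$ is covered by $Q(\bp_1,R),\dots,Q(\bp_J,R)$, then
\begin{equation}\label{shrink}
\prod_{i=1}^s(\ell_i-2h)_+\le\Vol\Bigl(B\cap\bigcup_{j=1}^JQ(\bp_j,r)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that every $\ell_i$ exceeds $2h$. After a translation we have
\begin{equation*}
B=\prod_{i=1}^s[-a_i,a_i],\quad\text{where } h<a_i\le r .
\end{equation*}
Let $B'$ be the product of the intervals $[-a_i+h,a_i-h]$. Its volume is the left side of \eqref{shrink}, and it is the disjoint union of the Borel sets
\begin{equation*}
E_j=\bigl(B'\cap Q(\bp_j,R)\bigr)\setminus\bigcup_{k<j}Q(\bp_k,R),\qquad 1\le j\le J.
\end{equation*}
Define $\bep_j\in\{-1,1\}^s$ by taking $\varepsilon_{ji}=1$ if the coordinate $p_{ji}$ is nonnegative, and $\varepsilon_{ji}=-1$ otherwise. We claim that
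\begin{equation}\label{incl}
E_j+h\bep_j\subseteq B\cap Q(\bp_j,r).
\end{equation}
Let $\by\in E_j$ and $\bz=\by+h\bep_j$. Then $\bz\in B$, because $\by\in B'$. If $\varepsilon_{ji}=1$, we have
\begin{equation*}
-r=-R+h\le y_i-p_{ji}+h=z_i-p_{ji}\le z_i\le a_i\le r .
\end{equation*}
If $\varepsilon_{ji}=-1$, the same inequalities hold with $y_i,z_i,p_{ji}$ replaced by their negatives. This proves \eqref{incl}.

The sets $E_j+h\bep_j$ are pairwise disjoint. For suppose that $k<j$, and that $\bz$ lies in both $E_k+h\bep_k$ and $E_j+h\bep_j$. By \eqref{incl} we have $|\bz-\bp_k|_\infty\le r$. The point $\by=\bz-h\bep_j$ of $E_j$ then satisfies $|\by-\bp_k|_\infty\le r+h=R$, contrary to the definition of $E_j$.

The right side of \eqref{shrink} is therefore at least $\sum_j\Vol(E_j)=\Vol(B')$.
\end{proof}

\begin{corollary}\label{corshrink}
Under the hypotheses of Lemma {\rm\ref{lemshrink}},
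\begin{equation}\label{loss}
\Vol\Bigl(B\setminus\bigcup_{j=1}^JQ(\bp_j,r)\Bigr)\le(2r)^s-(4r-2R)_+^s .
\end{equation}
\end{corollary}

\begin{proof}
By the lemma, the left side is at most $\prod_i\ell_i-\prod_i(\ell_i-2h)_+$. As a function of one variable $\ell_i$, this has the form $u\ell_i-v(\ell_i-2h)_+$ with $u\ge v\ge0$, so it is nondecreasing. We may therefore replace each $\ell_i$ by $2r$. Since $2r-2h=4r-2R$, we obtain \eqref{loss}.
\end{proof}

\section{Proof of Theorem \ref{thmfinite} and Corollary \ref{corlower}}

For $1\le n\le N$ put
\begin{equation*}
B_n=I^s\cap Q(\bx_n,r)\quad\text{and}\quad F_n=B_n\setminus\bigcup_{k<n}Q(\bx_k,r).
\end{equation*}
As $r\ge d_N$, the sets $F_n$ form a partition of $I^s$. Each $B_n$ is a box with sides at most $2r$, and in particular $\Vol(F_1)\le(2r)^s$. For $1\le n<N$ the cubes $Q(\bx_1,R_n),\dots,Q(\bx_n,R_n)$ cover $I^s$, and hence cover $B_{n+1}$. Corollary \ref{corshrink} gives
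\begin{equation*}
\Vol(F_{n+1})\le(2r)^s-(4r-2R_n)_+^s .
\end{equation*}
Adding these bounds, we get
\begin{equation*}
1=\sum_{n=1}^N\Vol(F_n)\le N(2r)^s-\sum_{n=1}^{N-1}(4r-2R_n)_+^s ,
\end{equation*}
which is \eqref{finite}.

For the corollary, take an infinite sequence and a real number
\begin{equation*}
\theta>\limsup_{N\to\infty}N(2d_N)^s .
\end{equation*}
Put $\rho_n=\frac12(\theta/n)^{1/s}$, and choose $n_0$ so that $d_n\le\rho_n$ for $n\ge n_0$. We apply \eqref{finite} with $N>n_0$ and $r=\rho_N$. For $n_0\le n<N$ we have $R_n\le\rho_n$, and so
\begin{equation*}
\frac{\theta}{N}\sum_{n=n_0}^{N-1}\bigl(2-(n/N)^{-1/s}\bigr)_+^s\le\theta-1 .
\end{equation*}
The function $x\mapsto(2-x^{-1/s})_+^s$ is continuous on $(0,1]$ and vanishes for $x\le2^{-s}$. Letting $N\to\infty$ gives
\begin{equation}\label{riemann}
\theta\int_{2^{-s}}^1\bigl(2-x^{-1/s}\bigr)^s\dd x\le\theta-1 .
\end{equation}
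Write $J_s$ for the integral in \eqref{lower}. The substitutions $x=2^{-s}(1+u)^s$ and $t=u^s$ show that
\begin{equation*}
\int_{2^{-s}}^1\bigl(2-x^{-1/s}\bigr)^s\dd x=\int_0^1\frac{su^s}{1+u}\dd u
=\int_0^1\frac{t^{1/s}}{1+t^{1/s}}\dd t=1-J_s .
\end{equation*}
Thus \eqref{riemann} says that $1\le\theta J_s$, and it follows that $J_s^{-1}\le\Theta_s$. Finally,
\begin{equation*}
J_s-\frac12=\int_0^1\frac{1-t^{1/s}}{2(1+t^{1/s})}\dd t
\le\frac12\int_0^1\bigl(1-t^{1/s}\bigr)\dd t=\frac1{2(s+1)},
\end{equation*}
which is the first inequality in \eqref{lower}.

\section{Proof of Theorem \ref{thmchain}}

In this section distances and dispersion are measured in the norm with unit ball $K$. Fix a positive integer $M$, and divide $I^s$ into the boxes
\begin{equation*}
B_m=\Bigl[\frac mM,\frac{m+1}M\Bigr]\times[0,1]^{s-1},\qquad 0\le m<M .
\end{equation*}
Implied constants may depend on $K$ and $M$. For an integer $j\ge0$ write $j=kM+m$ with $0\le m<M$, and put
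\begin{equation*}
r_j=b^{-j/(Ms)}\quad\text{and}\quad Y_j=B_m\cap b^{-m/(Ms)}X_k .
\end{equation*}
Since the chain is increasing, $Y_j\subseteq Y_{j+M}$. We apply \eqref{chain2} to the $M$ boxes $b^{m/(Ms)}B_m$, and find that
\begin{equation}\label{countY}
|Y_j|\le\bigl(A+o(1)\bigr)M^{-1}b^{j/M}\quad\text{as $j\to\infty$.}
\end{equation}

By \eqref{chain1}, every point of $\R^s$ is within $r_j$ of $b^{-m/(Ms)}X_k$. So a point of $B_m$ whose distance from the boundary $\partial B_m$ exceeds $r_j$ is within $r_j$ of $Y_j$. From the remaining points of $B_m$ we choose a maximal subset $Z_j$ whose mutual distances exceed $r_j$. Then
\begin{equation}\label{coverB}
B_m\subseteq(Y_j\cup Z_j)+r_jK .
\end{equation}
The balls of radius $r_j/2$ about the points of $Z_j$ are disjoint. They lie in the $2r_j$-neighborhood of $\partial B_m$, which has volume $O(r_j)$. Hence $|Z_j|\ll r_j^{1-s}$, and
\begin{equation}\label{countZ}
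\sum_{i=0}^j|Z_i|\ll(j+1)\,r_j\,b^{j/M}=o\bigl(b^{j/M}\bigr).
\end{equation}

We form a sequence by listing the sets $Y_0\cup Z_0,\ Y_1\cup Z_1,\dots$ in this order, omitting points that have already appeared. Let $N_j$ be the number of terms after $Y_j\cup Z_j$ has been listed. By \eqref{coverB} we have $N_j\to\infty$. Suppose that $j\ge M$. Each of $Y_0,\dots,Y_j$ is contained in one of the last $M$ of these sets. Therefore \eqref{countY} and \eqref{countZ} give
\begin{equation}\label{countN}
N_j\le\bigl(A+o(1)\bigr)\frac1M\sum_{i=j-M+1}^jb^{i/M}.
\end{equation}

Now let $N_{j-1}\le N\le N_j$. The first $N$ terms include $Y_i\cup Z_i$ for $j-M\le i<j$, and these indices represent every residue class modulo $M$. By \eqref{coverB} we have $d_N\le r_{j-M}$. Multiplying \eqref{countN} by $r_{j-M}^s=b^{-(j-M)/M}$, we conclude that
\begin{equation*}
D(K)^s\le\limsup_{N\to\infty}Nd_N^s\le\frac AM\sum_{i=1}^Mb^{i/M}.
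\end{equation*}
This holds for every $M$. As $M\to\infty$ the right side tends to $A\int_0^1b^t\dd t$, and \eqref{chain3} follows.

\section{Proof of Theorem \ref{thmnorm}, Theorem \ref{thmupper} and Corollary \ref{corlimit}}

Suppose that $\bx_1,\dots,\bx_N$ have dispersion $d_N$ in the norm with unit ball $K$. Then
\begin{equation*}
X=d_N^{-1}\bigl(\{\bx_1,\dots,\bx_N\}+\Z^s\bigr)
\end{equation*}
is periodic, satisfies $X+K=\R^s$, and has at most $Nd_N^s$ points per unit volume. This proves the first inequality in \eqref{norm}.

For the second, let $X$ be any periodic set with $X+K=\R^s$, having $a$ points per unit volume. Define
\begin{equation*}
X_k=\bigcup_{j=0}^ke^{-j/s}X .
\end{equation*}
These sets increase with $k$, and satisfy \eqref{chain1} with $b=e$. For a fixed box $B$ we have $|B\cap e^{-j/s}X|=\bigl(a\Vol(B)+o(1)\bigr)e^j$ as $j\to\infty$. Summing over $j\le k$ gives \eqref{chain2} with $A=ae/(e-1)$. Theorem \ref{thmchain} now shows that $D(K)^s\le ae$. We take the infimum over $X$, and \eqref{norm} is proved.

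For the maximum norm, $K=[-1,1]^s$, we may take $X=2\Z^s$ and $a=2^{-s}$. This gives Theorem \ref{thmupper}. Together with \eqref{lower} it shows that
\begin{equation*}
\log2+O\bigl(s^{-1}\bigr)\le\log\Theta_s\le1 .
\end{equation*}
As $2D_s=\exp\bigl(s^{-1}\log\Theta_s\bigr)$, we obtain \eqref{limit}.

\section{Proof of Theorem \ref{thmplane}}

For $\xi$ in $\Z[\sqrt2]$ let $\xi'$ be its conjugate, and consider the lattice
\begin{equation*}
\Lambda=\Bigl\{\Bigl(\frac{\xi}{1+\sqrt2},\frac{\xi'}{\sqrt2}\Bigr):\xi\in\Z[\sqrt2]\Bigr\}.
\end{equation*}
The numbers $1+\sqrt2$ and $-\sqrt2$ form a basis of $\Z[\sqrt2]$. So $\Lambda$ has the basis $(1,-\alpha)$, $(-\beta,1)$, where
\begin{equation*}
\alpha=1-\frac1{\sqrt2},\qquad\beta=2-\sqrt2,\qquad\det\Lambda=1-\alpha\beta=2\bigl(\sqrt2-1\bigr).
\end{equation*}

We first check that $\Lambda+[0,1]^2=\R^2$. Given $(y_1,y_2)$, consider the pairs of integers $(m,n)$ for which both of the numbers
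\begin{equation}\label{residual}
y_1-m+\beta n\quad\text{and}\quad y_2+\alpha m-n
\end{equation}
are nonnegative. Since $0<\alpha,\beta<1$, we get such a pair by taking $m=n$ large and negative. Every such pair satisfies
\begin{equation*}
(1-\alpha\beta)m\le y_1+\beta y_2\quad\text{and}\quad(1-\alpha\beta)n\le\alpha y_1+y_2 ,
\end{equation*}
so there is one for which $m+n$ is greatest. For that pair both numbers in \eqref{residual} are less than $1$, as otherwise $m$ or $n$ could be increased by $1$. This proves the covering property. After a translation and a dilation it reads $2\Lambda+[-1,1]^2=\R^2$.

Division of $\xi$ by $\sqrt2$ corresponds to the linear map
\begin{equation*}
T(y_1,y_2)=2^{-1/2}(y_1,-y_2).
\end{equation*}
Hence $\Lambda\subseteq T\Lambda$. Also $T$ maps $[-1,1]^2$ onto $2^{-1/2}[-1,1]^2$. The lattices $X_k=2T^k\Lambda$ therefore increase with $k$ and satisfy \eqref{chain1} with $b=2$. Each is the dilate by $2^{-k/2}$ of $2\Lambda$ or of its mirror image, so \eqref{chain2} holds with
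\begin{equation*}
A=\frac1{4\det\Lambda}=\frac{1+\sqrt2}8 .
\end{equation*}
Theorem \ref{thmchain} gives $\Theta_2=4D_2^2\le4A/\log2$, which is the first inequality in \eqref{plane}.

For the second we show that
\begin{equation}\label{product}
\Theta_{s+t}\le\Theta_s\Theta_t .
\end{equation}
Let $\theta>\Theta_s$, and choose a sequence in $I^s$ with $N(2d_N)^s\le\theta$ for all large $N$. Let $U_j$ be the set of its first $\lceil\theta j^s\rceil$ terms. For large $j$, this set has dispersion at most $1/(2j)$. Given $\theta'>\Theta_t$, define $V_j\subseteq I^t$ in the same way. The sets $W_j=U_j\times V_j$ increase with $j$, so they are initial segments of one sequence in $I^{s+t}$. If $j$ is large and $|W_{j-1}|\le N\le|W_j|$, then this sequence satisfies
\begin{equation*}
N(2d_N)^{s+t}\le\lceil\theta j^s\rceil\lceil\theta'j^t\rceil(j-1)^{-s-t}=\theta\theta'+o(1).
\end{equation*}
This proves \eqref{product}.

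In dimension one the sets $X_k=2^{1-k}\Z$ form a chain of type $(2,\frac12)$, and Theorem \ref{thmchain} recovers the known bound $\Theta_1\le1/\log2$. The second inequality in \eqref{plane} now follows from $\Theta_3\le\Theta_1\Theta_2$.

\end{document}
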